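\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Inn}{\mathsf{Inn}}
\newcommand{\LInn}{\mathsf{LInn}}
\newcommand{\SplExt}{\textnormal{SplExt}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\UT}{\textnormal{UT}}

\begin{document}
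\title{Action representable varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The category of groups is action representable, and so is each variety of abelian groups. For Lie algebras over an infinite field the corresponding list is known to be complete. We prove that for groups it is very far from complete: for all sufficiently large distinct primes $p$ and $q$ there are continuum many pairwise inequivalent non-abelian action representable varieties of groups of exponent $pq$. In each of them the actions on a group are represented by its locally inner automorphisms. We also show that a proper variety generated by finite or solvable groups is action representable if and only if it is abelian, and weakly action representable if and only if it is nilpotent of class at most two. The new varieties give rise to action representable categories of $n$-fold internal groupoids for every $n$.
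\end{abstract}

\section{Preliminaries}\label{prelims}

Throughout, $\V$ denotes a variety of groups, regarded as a full subcategory of the category $\Grp$ of groups. It is \emph{proper} if $\V\neq\Grp$. Every such $\V$ is semi-abelian \cite{JMT} and algebraically coherent \cite{Coherent}, and it has normalizers, computed as in $\Grp$. We write $[g,h]=ghg^{-1}h^{-1}$, and denote by $G'$, $Z(G)$ and $\gamma_i(G)$ the derived subgroup, the centre and the terms of the lower central series of a group $G$. The free group on two letters $x,y$ is denoted by $F$, and $B_N\subseteq F$ is the set of words of length at most $N$.

Recall that a split extension of $B$ with kernel $X$ in a semi-abelian category $\C$ consists of morphisms
\[
\xymatrix{X \ar[r]^{k} & E \ar@<0.5ex>[r]^{f} & B \ar@<0.5ex>[l]^{s}}
\]
with $fs=1_B$ and $k=\ker f$. Their isomorphism classes form a set $\SplExt(B,X)$, which pullback makes contravariant in $B$. Following Borceux, Janelidze and Kelly \cite{BJK,BJK2}, $\C$ is \emph{action representable} if each functor $\SplExt(-,X)$ is representable. The representing object $[X]$ is called the \emph{actor} of $X$. The category is \emph{weakly action representable} \cite{Janelidze} if each $\SplExt(-,X)$ embeds in a representable functor. Groups, Lie algebras, Boolean rings and all abelian categories are action representable. The actor of a group in $\Grp$ is its automorphism group, and in an abelian category all actors are trivial.

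The following results form the background of this article.
\begin{itemize}
\item If $\C$ is a semi-abelian action representable algebraically coherent category with normalizers, then the category $\Grpd^n(\C)$ of $n$-fold internal groupoids has the same properties (Gran and Gray \cite{GG}).
\item Over an infinite field of characteristic different from $2$, Lie algebras form the only non-abelian action representable variety of non-associative algebras. This remains true if actors are required only for the abelian algebras (Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne \cite{GTVV}).
\item The varieties of $n$-solvable groups for $n\geq 2$, and of $k$-nilpotent groups for $k\geq3$, are not weakly action representable \cite{Gray,GM}. The variety of $2$-nilpotent groups is weakly action representable but not action representable \cite{DMV}.
\end{itemize}
The last two results suggest that the first can apply to no variety of groups except $\Grp$ and the abelian ones. Our main result, Theorem \ref{thm:main}, provides continuum many others. Theorem \ref{thm:classical} shows that such examples cannot be generated by finite or solvable groups.

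We shall need some hyperbolic geometry, for which we refer to \cite{CDP,GH}. In a metric space $(Y,d)$ put $(u|v)_o=\frac12(d(o,u)+d(o,v)-d(u,v))$. For $\delta>0$, the space is \emph{$\delta$-hyperbolic} if the equivalent inequalities
\begin{gather}
(u|w)_o\geq\min\{(u|v)_o,(v|w)_o\}-\delta,\label{hyp1}\\
d(u,v)+d(w,o)\leq\max\{d(u,w)+d(v,o),\,d(u,o)+d(v,w)\}+2\delta\label{hyp2}
\end{gather}
hold for all $o,u,v,w\in Y$. For a finite set $W$ of isometries and an isometry $g$ we put
\[
\ell(W)=\inf_{o\in Y}\max_{h\in W}d(o,ho),\qquad \ell(g)=\ell(\{g\}),\qquad \ell^\infty(g)=\lim_{n\to\infty}\tfrac1n d(o,g^no).
\]
If $G$ acts properly and cocompactly by isometries on a proper geodesic $\delta$-hyperbolic space, then:
\begin{itemize}
\item $\ell^\infty(g)\leq\ell(g)\leq\ell^\infty(g)+32\delta$ for all $g\in G$;
\item each element of infinite order lies in a unique maximal virtually cyclic subgroup, which contains its centralizer;
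\item each torsion subgroup of $G$ is finite.
\end{itemize}

\section{Split extensions and admissible automorphisms}\label{sec:adm}

Let $X\in\V$. We call a subgroup $A\leq\Aut(X)$ \emph{admissible} if $X\rtimes A\in\V$, and we call an automorphism admissible if the subgroup it generates is. Admissibility is preserved by conjugation in $\Aut(X)$, by restriction to invariant subgroups of $X$, by passage to quotients by invariant normal subgroups, and by finite direct products.

\begin{lemma}\label{lem:adm}
Let $X$ and $B$ be in $\V$.
\begin{enumerate}[(a)]
\item If $X$ is normal in a group $G\in\V$, then the image of $G$ in $\Aut(X)$ is admissible.
\item $\SplExt(B,X)$ is naturally isomorphic to the set of homomorphisms $B\to\Aut(X)$ with admissible image.
\item $X$ has an actor in $\V$ if and only if $\Aut(X)$ has a largest admissible subgroup. This subgroup is then the actor, and it is normal in $\Aut(X)$.
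\end{enumerate}
\end{lemma}
\begin{proof}
If a group $B$ acts on $X$ with image $A\leq\Aut(X)$, then $X\rtimes B$ maps onto $X\rtimes A$ and embeds in $(X\rtimes A)\times B$. This gives (b). It also gives (a), since $(u,g)\mapsto(ug,g)$ embeds $X\rtimes G$ in $G\times G$. By (b), a largest admissible subgroup is an actor, and it is clearly normal. Conversely, if $[X]$ exists, then its image in $\Aut(X)$ is admissible and contains every admissible subgroup.
\end{proof}

An automorphism of $X$ is \emph{locally inner} if on each finite subset of $X$ it agrees with some inner automorphism. These automorphisms form a group $\LInn(X)$.

\begin{proposition}\label{prop:linn}
Suppose that, for some word $c(x,y)$ in the coset $yF'$, the variety $\V$ satisfies
\begin{equation}\label{laws}
[x,c(x,y)]=1,\qquad c(x,c(z,y))=c(z,c(x,y)).
\end{equation}
Then $\V$ is action representable, and $[X]=\LInn(X)$ for each $X\in\V$.
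\end{proposition}
\begin{proof}
Let $A$ be admissible, $\alpha\in A$ and $u_1,\dots,u_n\in X$. In $X\rtimes A$ consider
\[
g=c(u_1,c(u_2,\dots,c(u_n,\alpha)\dots)).
\]
By the second identity $g$ does not depend on the order of the $u_i$, so by the first it commutes with all of them. Since $c(1,y)=y$ in $F$, the elements $g$ and $\alpha$ agree modulo $X$. Thus $\alpha=hg$ with $h\in X$, and $\alpha(u_i)=hu_ih^{-1}$ for all $i$. Hence $A\leq\LInn(X)$.

It remains to see that $\LInn(X)$ is admissible. Let $w$ be a law of $\V$, let $(v,\beta)$ be its value at elements $(u_i,\alpha_i)$ of $X\rtimes\LInn(X)$, and let $u\in X$. The computation of $v$ and of $\beta(u)$ uses only finitely many values of the $\alpha_i^{\pm1}$. Both are therefore unchanged when the $\alpha_i$ are replaced by suitable inner automorphisms. Since $\Inn(X)$ is admissible by Lemma \ref{lem:adm}(a), we get $v=1$ and $\beta(u)=u$.
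\end{proof}

Every abelian group satisfies \eqref{laws}. The difficulty is to find a word $c$ for which some non-abelian group does. The rest of this section shows that finite and solvable groups are of no help.

We shall repeatedly use the following observation. If, for some field $\K$, the variety $\V$ contains $\SL_n(\K)$ for all $n$, then it contains all finite groups, and so $\V=\Grp$ because free groups are residually finite. Recall also that the transvections are conjugate in $\GL_n(\K)$ and generate $\SL_n(\K)$.

\begin{proposition}\label{prop:rep}
Let $\V$ be proper. Every abelian group in $\V$ has an actor in $\V$ if and only if every metabelian group in $\V$ is abelian.
\end{proposition}
\begin{proof}
If $X$ is abelian then $X\rtimes\langle\alpha\rangle$ is metabelian, so the second condition gives $[X]=1$.

Conversely, assume the first condition, and let $G\in\V$ be metabelian and non-abelian. A maximal abelian subgroup $X$ containing $G'$ is normal and not central, so it has an admissible automorphism $\alpha\neq1$. The normal subgroup $[X\oplus X]$ of $\Aut(X\oplus X)$ contains $\alpha\oplus1$. Hence it contains the commutator of $\alpha\oplus 1$ with $(u,v)\mapsto(u+v,v)$, which is
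\[
(u,v)\mapsto(u+\alpha(v)-v,\,v).
\]
Choose $v$ with $e=\alpha(v)-v\neq0$, and a prime $p$ with $p\langle e\rangle\neq\langle e\rangle$. Restricting to $\langle e\rangle\oplus\langle v\rangle$ and reducing modulo $p$ gives an admissible transvection of $\Fp^2$, and hence one of $\Fp^n$ for each $n\geq2$. By normality $\SL_n(\Fp)\leq[\Fp^n]\in\V$, so $\V=\Grp$, a contradiction.
\end{proof}

For weak representations the following lemma replaces Lemma \ref{lem:adm}(c). It builds on Gray's observation \cite{Gray} that a weak representation produces amalgams.

\begin{lemma}\label{lem:weak}
If $\V$ is weakly action representable and $X\in\V$, then the automorphisms of $X/Z(X)$ induced by the admissible automorphisms of $X$ generate an admissible group.
\end{lemma}
\begin{proof}
Let $\tau\colon\SplExt(-,X)\to\Hom(-,T)$ be a monomorphism, with $T\in\V$. Each admissible $A$ yields a homomorphism $\tau_A\colon A\to T$, and these are compatible with inclusions. Each $\tau_A$ is injective, because $\tau$ takes the same value on the given action of $\ker\tau_A$ as on its trivial action.

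Put $I=\Inn(X)\cong X/Z(X)$. If $\alpha$ is admissible, then so is $I\langle\alpha\rangle$, by Lemma \ref{lem:adm}(a) applied to $X\rtimes\langle\alpha\rangle$. The element $\tau_{I\langle\alpha\rangle}(\alpha)$ normalizes $\tau_I(I)$ and acts on it as $\alpha$ acts on $X/Z(X)$. Now apply Lemma \ref{lem:adm}(a) to the normalizer of $\tau_I(I)$ in $T$.
\end{proof}

For a bilinear map $\beta\colon V_1\times V_2\to V_3$, let $H(\beta)$ be the set $V_1\times V_2\times V_3$ with the group law
\[
(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+\beta(u,v')).
\]
We write $H(\Lambda)$ when $\beta$ is the multiplication of a ring $\Lambda$.

\begin{lemma}\label{lem:UT}
If $\V$ is weakly action representable and contains a finite $p$-group $G$ of class three, then it contains the unitriangular group $\UT_4(\Fp)$.
\end{lemma}
\begin{proof}
Put $t_1=[[z,x],y]$ and $t_2=[x,[z,y]]$. The residues modulo $p$ of the pairs $(a,b)$ for which $t_1^at_2^b$ is a law of $G$ form a subspace of $\Fp^2$. It contains neither $(1,0)$ nor $(0,1)$, since the values of each $t_i$ generate $\gamma_3(G)\neq\gamma_3(G)^p$. So there are non-zero $\mu,\nu\in\Fp$ with $a\mu+b\nu=0$ for all these pairs. Let $\Lambda=\Fp[s]/(s^2)$, and let $\alpha$ be the automorphism of $H(\Lambda)$ which multiplies the three coordinates by $1+\mu s$, by $1+\nu s$ and by their product.

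We claim that $\alpha$ is admissible. The group $H(\Lambda)\rtimes\langle\alpha\rangle$ has class three and is generated by $(1,0,0)$, $(0,1,0)$ and $\alpha$. It therefore suffices to show that each law $w(x,y,z)$ of $G$ vanishes on this triple. Modulo $\gamma_4$ we can write
\[
w=x^i\cdot y^j\cdot z^k\cdot w_1(x,y)\cdot w_2(x,z)\cdot w_3(y,z)\cdot t_1^at_2^b,\qquad w_1,w_2,w_3\in F'.
\]
Setting variables equal to $1$ shows that each of the seven factors is a law of $G$. Hence $p$ divides $i$, $j$ and $k$. Since $G'\neq\gamma_3(G)$, each of $w_1,w_2,w_3$ is a power of $[x,y]^p$ modulo $\gamma_3(F)$. Our three generators have order $p$, and any two of them generate a group of class two with derived subgroup of order $p$. So the first six factors vanish on them. The last takes the value $(0,0,(a\mu+b\nu)s)$, which is trivial. This proves the claim.

Let $\Gamma=\Lambda\otimes\Lambda=\Fp[s,t]/(s^2,t^2)$, a free $\Lambda$-module of rank two. The group $H(\Gamma\times\Gamma\to\Gamma\otimes_\Lambda\Gamma)$ embeds in $H(\Lambda)^4$ and maps onto $H(\Gamma)$, compatibly with the formula defining $\alpha$. This formula thus defines an admissible automorphism of $H(\Gamma)$, and by symmetry so does the formula with $t$ in place of $s$. As $H(\Gamma)/Z(H(\Gamma))=\Gamma\oplus\Gamma$, Lemma \ref{lem:weak} gives
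\[
\Gamma\rtimes\langle1+\mu s,\,1+\mu t\rangle\in\V.
\]
Each of the two units acts by a transvection on one tensor factor of $\Gamma\cong\Fp^2\otimes\Fp^2$. So this group is $\UT_4(\Fp)$, with $\Gamma$ as the upper right $2\times2$ block.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $\V$ be a proper variety of groups.
\begin{enumerate}[(a)]
\item If $\V$ is action representable, then all its finite groups and all its solvable groups are abelian.
\item If $\V$ is weakly action representable, then all its finite groups and all its solvable groups are nilpotent of class at most two.
\end{enumerate}
If $\V$ is generated by groups each of which is finite or solvable, then both converses hold.
\end{theorem}
\begin{proof}
Minimal non-abelian finite groups are solvable, so (a) follows from Proposition \ref{prop:rep}.

For (b), suppose first that $\V$ contains a finite non-nilpotent group. One of least order has all its proper subgroups and quotients nilpotent. By Schmidt's theorem \cite[9.1.9]{Robinson} it is then of the form $\K\rtimes\langle\zeta\rangle$, where $\K$ is a finite field and $1\neq\zeta\in\K^\times$. For $n\geq2$ the group $X=\K^n\rtimes\langle\zeta\rangle$ has trivial centre, and $\GL_n(\K)\leq\Aut(X)$. Since $X$ is normal in $(\K\rtimes\langle\zeta\rangle)^n$, the matrix $\operatorname{diag}(\zeta,1,\dots,1)$ is admissible. The group generated by its conjugates contains a transvection, and hence $\SL_n(\K)$. By Lemma \ref{lem:weak}, $\SL_n(\K)\in\V$ for all $n$, a contradiction.

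Suppose next that $\V$ contains a finite nilpotent group of class greater than two. Then $\UT_4(\Fp)\in\V$ for some $p$, by Lemma \ref{lem:UT}. Let $H_n=H(\beta)$, where $\beta$ is the pairing of $\Fp^n$ with its dual. The group $\GL_n(\Fp)$ acts on $H_n$, and acts faithfully on $H_n/Z(H_n)$. Now $\UT_4(\Fp)$ is the semidirect product of $H_2$ with the group generated by a transvection, and $H_n$ is a central product of $H_2$ with copies of $H_1\leq H_2$. So transvections are admissible on $H_n$, and Lemma \ref{lem:weak} gives the same contradiction.

This proves (b) for finite groups. The solvable case follows, since a finitely generated solvable group whose finite quotients are nilpotent is nilpotent \cite[15.5.3]{Robinson}, and hence residually finite.

For the converses, $\V$ is abelian in case (a), and so action representable. In case (b) it has class at most two, and the argument of \cite{DMV} applies. An action of $B$ on $X$ in $\V$ is determined by the homomorphism $b\mapsto[b,-]$ from $B$ to $\Hom(X,Z(X))$, naturally in $B$, and the latter group lies in $\V$ as a subgroup of a power of $Z(X)$.
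\end{proof}

\section{Periodic groups with two exponents}\label{sec:periodic}

We look for a non-abelian group $S$ and a word $c\in yF'$ which vanishes on every non-commuting pair in $S$. All such pairs must then generate perfect subgroups, in a uniform way. To achieve this we run the construction of the free Burnside group due to Delzant and Gromov \cite{DG}, switching between two prime exponents from one step to another. Our input is its induction step, in the form established by Coulon.

\begin{theorem}[\cite{DG,Coulon14,Coulon16}]\label{thm:step}
There exist real numbers $\delta>0$, $r>0$, $\rho\geq10^5\delta$ and $0<\lambda<1$, an integer $n_*\geq3$, and a class $\mathcal S$ of pairs $(G,Y)$, where $G$ acts properly and cocompactly by isometries on the proper geodesic $\delta$-hyperbolic space $Y$, with the following properties.
\begin{enumerate}[(1)]
\item $\mathcal S$ contains $F$ acting on its Cayley tree, with edges of a suitable length at most $\delta$.
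\item If $(G,Y)\in\mathcal S$, then all virtually cyclic subgroups of $G$, finite or infinite, are cyclic, and $\ell^\infty(g)\geq r$ for all $g\in G$ of infinite order.
\item Let $(G,Y)\in\mathcal S$ and let $n\geq n_*$ be odd. Let $P$ be the set of elements $h$ of infinite order which are not proper powers and satisfy $\ell(h)\leq1000\delta$, and let $K=\langle h^n\mid h\in P\rangle$. The action on $Y$ extends to an isometric action on a metric space $(\dot Y,\dot d)$ containing the set $Y$, such that $(G/K,\dot Y/K)\in\mathcal S$ and:
\begin{enumerate}[(a)]
\item $\dot Y$ has a $G$-invariant set of points, called apices, at mutual distances at least $2\rho$, each with stabilizer $\langle h\rangle$ for some $h\in P$. Each point outside $Y$ is, for some $t\in(0,\rho]$, within $\rho-t$ of an apex and within $t$ of a point of $Y$.
\item For $u,v\in Y$ we have $\dot d(u,v)\leq\lambda d(u,v)$. If $\dot d(u,v)<\rho$, then $d(u,v)\leq D$, where $D=\lambda^{-1}\pi\sinh\rho$.
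\item $\dot d(u,gu)\geq\rho/20$ for all $u\in Y$ and $1\neq g\in K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Here $\dot Y$ is the cone-off of radius $\rho$ of the rescaled space $\lambda Y$ along the cylinders of the elements of $P$, and $\dot Y/K$ carries the distance between orbits. Properties (a)--(c) are those of cone-offs and rotation families in Sections 3--6 of \cite{Coulon14}. The induction is Proposition 7.1 there; see also \cite[Proposition 10.1]{CS}. The class $\mathcal S$ is defined by (2), non-elementarity, the absence of involutions, and an upper bound on the invariant $A(G,Y)$ which measures overlaps of axes.

It matters to us that $n$ may be chosen afresh at each step. In these references $\lambda$, $r$ and the bound on $A(G,Y)$ are fixed before $n$, which only has to be odd and to make $n\lambda r$ large compared with $\sinh\rho$. The statement in \cite{Coulon14} also records that the finite subgroups have order dividing $n$, but the geometry uses only that these orders are odd. That hypothesis is absent from the more general \cite[Proposition 6.1]{Coulon16}. The only divisibility condition there concerns finite normal subgroups of infinite virtually cyclic subgroups, and these are trivial by (2).

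The next lemma is a version of Serre's lemma on trees. Statements of this kind are known (see \cite{BF}); we include a proof because we need an explicit constant.

\begin{lemma}\label{lem:serre}
Let $W$ be a finite set of isometries of a geodesic $\delta$-hyperbolic space. If $\ell(W)\geq25\delta$, then $W\cup WW$ contains an element of infinite order.
\end{lemma}
\begin{proof}
Consider first points $u_0,u_1,\dots$ such that, for some $C\geq0$ and all $i$,
\begin{equation}\label{chain}
(u_{i-1}|u_{i+1})_{u_i}\leq C,\qquad d(u_i,u_{i+1})>2C+2\delta.
\end{equation}
By induction $(u_0|u_{i+1})_{u_i}\leq C+\delta$. Indeed, the preceding case gives
\[
(u_0|u_{i-1})_{u_i}=d(u_{i-1},u_i)-(u_0|u_i)_{u_{i-1}}>C+\delta,
\]
and \eqref{hyp1} applies. It follows that $d(u_0,u_i)$ is strictly increasing.

Assume that all elements of $W$ have finite order. Choose a point $o$ with $E=\max_{g\in W}d(o,go)<\ell(W)+\delta$, and write $|g|=d(o,go)$ and $(g|h)=(go|ho)_o$. The sequence $g^io$ is periodic, so it cannot satisfy \eqref{chain}. Hence
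\begin{equation}\label{elliptic}
(g|g^{-1})\geq\tfrac12|g|-\delta\qquad(g\in W).
\end{equation}
Take $g\in W$ with $|g|=E$, and let $z$ be the point at distance $4\delta$ from $o$ on a geodesic from $o$ to $go$. Some $h\in W$ satisfies $d(z,hz)>E-\delta$, and so $|h|\geq E-9\delta\geq16\delta$.

Suppose that $(g|h)$ and $(g|h^{-1})$ are both at least $4\delta$. Then $(z|h^{\pm1}o)_o\geq3\delta$ by \eqref{hyp1}, that is, $d(z,h^{\pm1}o)\leq|h|-2\delta$. By \eqref{hyp2},
\[
d(z,hz)+|h|\leq\max\{8\delta,\,2|h|-4\delta\}+2\delta=2|h|-2\delta,
\]
contrary to the choice of $h$. So one of the two products is less than $4\delta$.

By \eqref{elliptic}, both $(g|g^{-1})$ and $(h|h^{-1})$ are at least $7\delta$. Thus \eqref{hyp1} gives first $(g|h^{\pm1})<5\delta$ and then $(g^{-1}|h)<6\delta$. The sequence $o,go,gho,ghgo,\dots$ therefore satisfies \eqref{chain} with $C=6\delta$, and $gh$ has infinite order.
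\end{proof}

\begin{lemma}\label{lem:lift}
In the situation of Theorem \ref{thm:step}(3), let $W\subseteq G/K$ be finite with $\ell(W)<50\delta$. Then either $W$ lies in a cyclic subgroup of order dividing $n$, or there is a section $\sigma\colon W\to G$ of the projection such that $\ell(\sigma W)\leq D$ and $\sigma(gh)=\sigma(g)\sigma(h)$ whenever $g,h,gh\in W$.
\end{lemma}
\begin{proof}
There are a point $z\in\dot Y$ and a section $\sigma$ with $\dot d(z,\sigma(g)z)<50\delta$ for all $g\in W$. If $z$ is within $\rho-50\delta$ of an apex, then each $\sigma(g)$ moves this apex by less than $2\rho$, and so fixes it. The first alternative then holds by (a).

Otherwise $z$ is within $50\delta$ of a point $u\in Y$, and $\dot d(u,\sigma(g)u)<150\delta$ for all $g\in W$. By (b), $\ell(\sigma W)\leq D$. The element $\sigma(gh)^{-1}\sigma(g)\sigma(h)$ of $K$ moves $u$ by less than $450\delta$, so it is trivial by (c).
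\end{proof}

From now on $p$ and $q$ are distinct primes, both at least $n_*$. Let $\omega=(n_j)_{j\geq0}$ be a sequence in $\{p,q\}$. Let $(G_0,Y_0)$ be the pair in Theorem \ref{thm:step}(1), and obtain $(G_{j+1},Y_{j+1})$ from $(G_j,Y_j)$ by (3) with exponent $n_j$. We define $S_\omega$ as the colimit of
\[
F=G_0\twoheadrightarrow G_1\twoheadrightarrow G_2\twoheadrightarrow\cdots,
\]
and write $\eta_\omega\colon F\to S_\omega$ for the projection. By (b), a finite set $W\subseteq G_j$ and its image $\overline W\subseteq G_{j+1}$ satisfy
\begin{equation}\label{contract}
\ell(\overline W)\leq\lambda\,\ell(W).
\end{equation}

\begin{lemma}\label{lem:basic}
For each sequence $\omega$ the following hold.
\begin{enumerate}[(i)]
\item If $1\neq g\in G_j$ and $\ell(g)\leq300\delta$, then the image of $g$ in $S_\omega$ is non-trivial. If moreover $g$ has infinite order, then this image has order $n_j$.
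\item If $\lambda^jN\delta<r$, then each element of $\eta_\omega(B_N)$ has order in $\{1,n_0,\dots,n_{j-1}\}$.
\item $S_\omega$ is non-abelian, its exponent divides $pq$, and the centralizers of its non-trivial elements are abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (b) and (c), $g$ survives in $G_{j+1}$, and by \eqref{contract} the argument can be repeated indefinitely. If $g$ has infinite order, let $h$ generate the maximal virtually cyclic subgroup containing it. Then $h$ is not a proper power and $\ell(h)\leq\ell^\infty(g)+32\delta\leq332\delta$. So $h^{n_j}$, and with it $g^{n_j}$, is trivial in $G_{j+1}$.

(ii) A finite subgroup $W$ of $G_{i+1}$ has $\ell(W)<25\delta$ by Lemma \ref{lem:serre}. By Lemma \ref{lem:lift} it has order dividing $n_i$ or embeds in $G_i$. By induction, the finite subgroups of $G_j$ have orders in $\{1,n_0,\dots,n_{j-1}\}$. By \eqref{contract}, the image $g\in G_j$ of an element of $B_N$ has $\ell(g)<r$, so it has finite order.

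(iii) The word $[x,y]$ survives by (i), and the exponent divides $pq$ by (ii). Let $1\neq g\in G_j$. If $g$ has infinite order, its centralizer is virtually cyclic. If $g$ has finite order and commutes with $h$, then $\langle g,h\rangle$ is virtually cyclic, hence cyclic, hence finite. The centralizer of $g$ is then a torsion subgroup, and so it is finite. In both cases the centralizer is cyclic. Since any finite set of commutation relations in $S_\omega$ already holds in some $G_j$, the claim follows.
\end{proof}

Let $\theta\colon F\to S_\omega$ be a homomorphism with non-abelian image. A \emph{lift} of $\theta$ to $G_j$ is a homomorphism $\theta_j\colon F\to G_j$ which induces $\theta$. Put
\[
N_j=\sup\{N\geq0\mid\ell(\theta_j(B_N))<50\delta\text{ for some lift $\theta_j$ of $\theta$ to $G_j$}\}.
\]
By \eqref{contract} this sequence is non-decreasing and unbounded. We call the least $k$ with $N_k\geq1$ the \emph{level} of $\theta$. Fix an integer $m$ with $mr>D$, and note that $D>50\delta$. The essential feature of the next result is that its bound depends only on $j-k$.

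\begin{proposition}\label{prop:key}
Let $\theta\colon F\to S_\omega$ have non-abelian image and level $k$. Let $j\geq k$, and let $\varphi\colon F\to\Z/e$ be a surjective homomorphism, where $e$ is an odd prime. Then there are a word $w$ of length at most $4(2m)^{j-k+1}$ with $\varphi(w)\neq0$, and a lift $\theta_j$, such that $\theta_j(w)$ has infinite order and $\ell(\theta_j(w))\leq300\delta$. In particular $\theta(w)$ has order $n_j$.
\end{proposition}
\begin{proof}
Put $N_{-1}=0$. We first show by induction on $i\geq0$ that
\begin{equation}\label{growth}
N_i<2m(N_{i-1}+1).
\end{equation}
For any lift $\theta_0$ the element $\theta_0(x)$ of $F$ is non-trivial, so $\ell(\theta_0(x^m))\geq mr>50\delta$. Thus $N_0<m$.

Let $i>0$ and $N=2m(N_{i-1}+1)$, and suppose that $W=\theta_i(B_N)$ has $\ell(W)<50\delta$ for some lift $\theta_i$. As $W$ generates a non-abelian group, Lemma \ref{lem:lift} provides a section $\sigma$. Define a lift $\theta_{i-1}$ by $x\mapsto\sigma\theta_i(x)$ and $y\mapsto\sigma\theta_i(y)$. Since $\sigma$ preserves products within $W$, this lift agrees with $\sigma\theta_i$ on $B_N$. Hence $\ell(\theta_{i-1}(B_N))\leq D$.

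On the other hand $\ell(\theta_{i-1}(B_{N_{i-1}+1}))\geq50\delta$, by the definition of $N_{i-1}$. By Lemma \ref{lem:serre} there is a word $v$ of length at most $2(N_{i-1}+1)$ such that $\theta_{i-1}(v)$ has infinite order. Then $v^m\in B_N$ and $\ell(\theta_{i-1}(v^m))\geq mr>D$. This contradiction proves \eqref{growth}.

Now let $N=N_j\geq1$. Since $N_{k-1}=0$, \eqref{growth} gives $N+1\leq(2m)^{j-k+1}$. Choose a lift $\theta_j$ with
\[
\ell(\theta_j(B_N))<50\delta\leq\ell(\theta_j(B_{N+1})),
\]
and let
\[
U=\{u\in B_{N+2}\mid\varphi(u)\in\{1,\dots,\tfrac{e-1}{2}\}\}.
\]
Then $U\cup U^{-1}=B_{N+2}\setminus\ker\varphi$, and $U\cup UU$ does not meet $\ker\varphi$. Choose $t\in\{x,y\}$ with $\varphi(t)\neq0$. Each $u\in B_{N+1}$ either lies in $U\cup U^{-1}$ or is the product $(ut)t^{-1}$ of two elements of this set. Therefore $\ell(\theta_j(U))\geq25\delta$.

By Lemma \ref{lem:serre}, $\theta_j(w)$ has infinite order for some $w\in U\cup UU$. The length of $w$ is at most $2N+4$. This number is at most $4(N+1)$, which gives the required bound on the length. It is also at most $6N$, so $\ell(\theta_j(w))\leq6\,\ell(\theta_j(B_N))\leq300\delta$. The last assertion follows from Lemma \ref{lem:basic}(i).
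\end{proof}

\section{Action representable varieties and their groupoids}\label{sec:main}

For an integer $M$, let $\mathcal K_M$ be the class of groups $S$ such that
\begin{itemize}
\item the centralizers of the non-trivial elements of $S$ are abelian;
\item for each $\theta\colon F\to S$ with non-abelian image, the group with presentation $\langle x,y\mid B_M\cap\ker\theta\rangle$ is perfect.
\end{itemize}
This class is closed under subgroups.

\begin{lemma}\label{lem:word}
Every non-abelian group in $\mathcal K_M$ is simple. There is a word $c\in yF'$, depending only on $M$, such that for all $S\in\mathcal K_M$ and $g,h\in S$
\begin{equation}\label{complement}
c(g,h)=\begin{cases}h&\text{if }gh=hg,\\1&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $S\in\mathcal K_M$ be non-abelian and $1\neq g\in S$. If $h$ does not commute with $g$, then $\langle g,h\rangle$ is perfect. Its quotient by the normal closure of $g$ is cyclic, hence trivial. So the normal closure of $g$ in $S$ contains the complement of the centralizer of $g$. This centralizer is abelian, hence proper, and so its complement generates $S$. Thus $S$ is simple.

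Let $\mathcal Z$ be the set of normal subgroups $N$ of $F$ such that $F/N$ is a non-abelian member of $\mathcal K_M$. If a subset of $F$ is not in $\mathcal Z$, this is witnessed by the membership or non-membership of finitely many words. So $\mathcal Z$ is closed in the compact space $\{0,1\}^F$. Partition $\mathcal Z$ into non-empty closed sets $\mathcal Z_1,\dots,\mathcal Z_s$ according to the value of $N\cap B_M$, and let $I_i$ be the intersection of the members of $\mathcal Z_i$. Each $F/I_i$ is perfect, because $I_i$ contains the common value of $N\cap B_M$.

We claim that every maximal normal subgroup $Q$ of $F$ containing $I_i$ belongs to $\mathcal Z_i$. Otherwise no member of $\mathcal Z_i$ is contained in $Q$, since these members are maximal too. By compactness there are $u_1,\dots,u_t\notin Q$ such that each member of $\mathcal Z_i$ contains one of them. The iterated commutator of their normal closures then lies in $I_i$, and so in $Q$. But each of these normal closures maps onto the perfect simple group $F/Q$, and hence so does their iterated commutator. This contradiction proves the claim.

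As $F$ is finitely generated, each proper normal subgroup lies in a maximal one. The claim thus gives $I_iI_j=F$ for $i\neq j$. Therefore $\bigcap_{j\neq i}I_j$, which contains the iterated commutator of these $I_j$, maps onto the perfect group $F/I_i$. With $I=\bigcap_iI_i$ it follows that $F/I\cong\prod_iF/I_i$ is perfect. So we can choose $c\in I\cap yF'$. The first case of \eqref{complement} holds because $c\in yF'$, and the second because $c\in I$.
\end{proof}

Put $M_0=4(2m)^3$, and fix $\kappa\geq1$ with $\lambda^\kappa M_0\delta<r$. Let $\Omega$ be the set of sequences consisting of $\kappa$ terms equal to $p$ followed by infinitely many blocks, each equal to $(p,q)$ or to $(q,p)$. It has cardinality $2^{\aleph_0}$. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{marker}
\eta_\omega(w^p)=1\qquad\text{for all }\omega\in\Omega\text{ and }w\in B_{M_0}.
\end{equation}
Finally let $M=4pq(2m)^{\kappa+3}$, and let $c$ be the word given by Lemma \ref{lem:word}.

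\begin{lemma}\label{lem:perfect}
$S_\omega\in\mathcal K_M$ for each $\omega\in\Omega$.
\end{lemma}
\begin{proof}
The condition on centralizers is Lemma \ref{lem:basic}(iii). Let $\theta\colon F\to S_\omega$ have non-abelian image and level $k$, and put $R=B_M\cap\ker\theta$. Suppose that $\langle x,y\mid R\rangle$ is not perfect. Since $x^{pq},y^{pq}\in R$, there is a surjection $\varphi\colon F\to\Z/e$ vanishing on $R$, with $e\in\{p,q\}$.

Any $\kappa+3$ consecutive terms of $\omega$ include both primes, so $n_j\neq e$ for some $j$ with $k\leq j\leq k+\kappa+2$. The word $w$ of Proposition \ref{prop:key} then satisfies $w^{n_j}\in R$ and $\varphi(w^{n_j})\neq0$, a contradiction.
\end{proof}

Let $\V_\omega$ be the variety generated by $S_\omega$.

\begin{lemma}\label{lem:separate}
For each $\omega\in\Omega$ there are only finitely many $\omega'\in\Omega$ with $S_{\omega'}\in\V_\omega$.
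\end{lemma}
\begin{proof}
First, distinct sequences give distinct kernels $\ker\eta_\omega$. Indeed, two sequences which first differ at the index $j$ give the same pair $(G_j,Y_j)$. The projection $\eta_\omega$ has level $0$, so by Proposition \ref{prop:key} there is $g\in G_j$ of infinite order with $\ell(g)\leq300\delta$. By Lemma \ref{lem:basic}(i), its image has order $p$ in one colimit and order $q$ in the other.

Now fix $\omega$. Let $\mathcal N$ be the set of kernels of those homomorphisms $F\to S_\omega$ which have non-abelian image and level at most $\kappa$. Each of these has a lift $\theta_\kappa$ with $\ell(\theta_\kappa(B_1))<50\delta$. Since $G_\kappa$ acts properly and cocompactly on $Y_\kappa$, there are only finitely many such $\theta_\kappa$ up to conjugation. Thus $\mathcal N$ is finite, and it suffices to prove that $S_{\omega'}\in\V_\omega$ implies $\ker\eta_{\omega'}\in\mathcal N$.

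Let $U$ be a finite subset of $\ker\eta_{\omega'}$ containing all $w^p$ with $w\in B_{M_0}$, as \eqref{marker} permits. List the words $u$, $xux^{-1}$ and $yuy^{-1}$, for $u\in U$, as $v_1,\dots,v_s$, and put
\[
f=c(v_1,c(v_2,\dots,c(v_s,[x,y])\dots)).
\]
Then $\eta_{\omega'}(f)=\eta_{\omega'}([x,y])\neq1$. So $f$ is not a law of $S_\omega$, and $\theta(f)\neq1$ for some $\theta\colon F\to S_\omega$. By \eqref{complement}, the element $g=\theta([x,y])$ is non-trivial and commutes with every $\theta(v_i)$.

Suppose that $\theta(u)\neq1$ for some $u\in U$. Commuting non-trivial elements of $S_\omega$ have the same centralizer. So the centralizer of $g$ is that of $\theta(u)$, and also that of its conjugates by $\theta(x)$ and by $\theta(y)$. This abelian group is therefore normalized by $\theta(F)$. It meets the non-abelian simple group $\theta(F)$ non-trivially, which is absurd. Hence $U\subseteq\ker\theta$.

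The level $k$ of $\theta$ is less than $\kappa$. Otherwise one of $n_k,n_{k+1},n_{k+2}$ would be $q$, and Proposition \ref{prop:key} would give $w\in B_{M_0}$ with $\theta(w)$ of order $q$, although $w^p\in U$.

So every finite subset of $\ker\eta_{\omega'}$ lies in a member of the finite set $\mathcal N$, and one member contains all of $\ker\eta_{\omega'}$. The two are equal because $S_{\omega'}$ is simple.
\end{proof}

\begin{theorem}\label{thm:main}
For all sufficiently large distinct primes $p$ and $q$ there are $2^{\aleph_0}$ non-abelian action representable varieties of groups of exponent $pq$, no two of which are equivalent as categories. Each is generated by an infinite two-generator simple group, and in each the actor of every object $X$ is $\LInn(X)$.
\end{theorem}
\begin{proof}
Let $\omega\in\Omega$. By Lemmas \ref{lem:basic}, \ref{lem:word} and \ref{lem:perfect}, $S_\omega$ is a non-abelian simple group satisfying \eqref{complement}. Thus $c(g,h)$ always commutes with $g$. Moreover $c(g,c(g',h))$ equals $h$ if $h$ commutes with both $g$ and $g'$, and equals $1$ otherwise, which is symmetric in $g$ and $g'$. So $\V_\omega$ satisfies \eqref{laws}. By Proposition \ref{prop:linn} it is action representable, with $[X]=\LInn(X)$.

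The exponent of $S_\omega$ divides $pq$, and both primes occur as orders of elements by Proposition \ref{prop:key}. The group $S_\omega$ is infinite by Theorem \ref{thm:classical}(a). By Lemma \ref{lem:separate} the map $\omega\mapsto\V_\omega$ has finite fibres, so it takes $2^{\aleph_0}$ values.

It remains to show that each $\V_\omega$ is equivalent to only countably many of these varieties. The free object of rank one in $\V_\omega$ is $\Z/p\times\Z/q$, the product of the two simple abelian objects. An equivalence $\V_\omega\to\V_{\omega'}$ preserves it, and so commutes with the underlying set functors up to isomorphism. The multiplication of $\V_{\omega'}$ then becomes a natural binary operation on $\V_\omega$. Such an operation is given by one of the countably many words in $F$, and this word, together with $\V_\omega$, determines $\V_{\omega'}$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:classical}, any proper non-abelian action representable variety is a non-abelian variety all of whose finite groups are abelian. The existence of a variety of the latter kind was a problem of H. Neumann, solved by A. Yu. Ol'shanskii \cite{Olshanskii85}. Families of continuum many were found by P. A. Kozhevnikov \cite{Kozhevnikov} and by S. V. Ivanov and A. M. Storozhev \cite{IS}. Proposition \ref{prop:rep} provides actors for the abelian objects of those varieties. The new point in Theorem \ref{thm:main} is the word \eqref{complement}, which provides them for all objects.

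The device of imposing different exponents on different elements comes from the theory of graded presentations \cite{Olshanskii91}, and V. S. Atabekyan \cite{Atabekyan} constructed continuum many simple periodic groups satisfying a law. We have taken from R. Coulon and M. Steenbock \cite{CS} the idea of following a finite set to the first step at which it has small displacement. Lemma \ref{lem:lift} is a form of the lifting property used there and in \cite{Coulon14}.
\end{remark}

\begin{corollary}\label{cor:grpd}
For each $\omega\in\Omega$ and each $n\geq0$, the category $\Grpd^n(\V_\omega)$ is semi-abelian, action representable and algebraically coherent, and has normalizers. On the other hand, if $\V$ is generated by finite or solvable groups, then $\Grpd^n(\V)$ is action representable if and only if $\V$ is abelian or $\V=\Grp$.
\end{corollary}
\begin{proof}
By \cite[Corollary 2.12]{GG}, recalled in Section \ref{prelims}, $\Grpd^n(\V)$ has all the listed properties whenever $\V$ is action representable. Conversely, action representability passes from $\Grpd(\C)$ to a semi-abelian category $\C$, by \cite[Proposition 2.9]{GG} applied to the discrete groupoid functor. Now use Theorems \ref{thm:main} and \ref{thm:classical}.
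\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}[(a)]
\item For the word $c$ above, the two identities \eqref{laws} define a finitely based variety which contains all abelian groups and all the $\V_\omega$ with $\omega\in\Omega$. By Proposition \ref{prop:linn}, every one of its $2^{\aleph_0}$ subvarieties is action representable.
\item In these varieties a finitely generated group $X$ has actor $X/Z(X)$. In general the actor is larger. For instance, the actor of the restricted direct power $S_\omega^{(\mathbb N)}$ is the full direct power $S_\omega^{\mathbb N}$.
\item In a Boolean ring the relative complement $c(x,y)=y-xy$ satisfies \eqref{laws}, with the product in the role of the commutator. Likewise, the actor of the Boolean ring of finite subsets of $\mathbb N$ is the ring of all subsets (see \cite{BJK2}). The varieties $\V_\omega$ thus reproduce, within groups, the mechanism which makes Boolean rings action representable.
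\end{enumerate}
\end{examples}

\end{document}
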